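\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\Hb}{H^2_{\beta}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Disk automorphisms and similarity]{An energy estimate for disk
automorphisms and similarity of multiplication operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Jiang proved that the automorphisms of the unit disk act boundedly on
every weighted Hardy space of polynomial growth. We give a short proof, which
consists in differentiating the norm along a one-parameter group of
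automorphisms. The paper contains the following.
$(1)$ On a space of $M$-polynomial growth, an automorphism $\varphi$ with
$|\varphi(0)|=r$ satisfies $\|C_\varphi\|\le(\frac{1+r}{1-r})^{M+1/2}$, and the
exponent is best possible.
$(2)$ Short deductions of two further theorems of Hou and Jiang: self-maps
analytic on the closed disk induce bounded composition operators, and
multiplication by a Blaschke product of order $m$ is similar to
$\bigoplus_1^mM_z$.
$(3)$ A self-contained proof, without $K$-theory, of their Jordan representation
theorem and similarity classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\D$ be the open unit disk and $\Aut(\D)$ its group of analytic
automorphisms. We write $\Hol(\D)$ for the analytic functions on $\D$, and
$\Hol(\Dc)$ for those analytic in a neighborhood of $\Dc$. For $a\in\D$ put
$\varphi_a(z)=(a-z)/(1-\overline az)$. A sequence $\{w_k\}_{k\ge1}$ of positive
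numbers tending to $1$ determines the weights $\beta_0=1$,
$\beta_k=w_1\cdots w_k$, and the weighted Hardy space
\[
\Hb=\Big\{f=\sum_{k\ge0}\widehat f(k)z^k:\
\|f\|_\beta^2=\sum_{k\ge0}\beta_k^2|\widehat f(k)|^2<\infty\Big\}
\subseteq\Hol(\D).
\]
Polynomials are dense in $\Hb$, and evaluations at points of $\D$ are
continuous. As usual $M_fg=fg$ and $C_\psi g=g\circ\psi$. The algebra of bounded
multiplication operators is $H^\infty_\beta$, the commutant of $T$ is $\{T\}'$,
and $\sim$ denotes similarity. Blaschke products are finite and nonconstant.

\begin{definition}[\cite{HJ22}]
The space $\Hb$ has \emph{polynomial growth} if $\sup_k(k+1)|w_k-1|<\infty$.
Equivalently, for some $M\ge0$,
\begin{equation}\label{growth}
\max\{w_k,w_k^{-1}\}\le1+\frac{M}{k+1}\qquad(k\ge1),
\end{equation}
in which case we speak of \emph{$M$-polynomial growth}.
\end{definition}

The results of Hou and Jiang \cite{HJ22} on these spaces fall into three groups.
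For each we describe the earlier proofs and what is borrowed here.

($\mathbf{I}$). The theorem on which \cite{HJ22} rests is that $C_\varphi$ is an
isomorphism of $\Hb$ for every $\varphi\in\Aut(\D)$. It is proved there by
constructing two Riesz bases from the powers of $z\varphi_a(z)$, with the help of
Cowen--Douglas operators, Gram matrices and a comparison theorem of Cowen
\cite{C90}. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza
\cite{LLQR20,LLQR25} obtained the boundedness by another route, and showed that
it holds exactly for slowly oscillating weights. The method of \cite{LLQR20} is
to estimate the Taylor coefficients of $\varphi^n$, cut the matrix of $C_\varphi$
into blocks of geometrically growing size, compare the blocks near the diagonal
with the operator on $H^2$, and bound the remaining parts separately.

Our proof has one identity and one application of the Cauchy--Schwarz
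inequality. It needs no basis or matrix decomposition, no auxiliary space, and
not even the boundedness of $C_\varphi$ on $H^2$. The idea of using the generator
$(1-z^2)\,d/dz$ of the hyperbolic group is due to Gallardo-Guti\'errez and
Partington \cite{GP13}, and theirs is the closest earlier work. For bounded
$\beta$, they estimated the norm of a bounded $C_\varphi$ by the numerical range
of this generator; see also the account in \cite[Section~2]{LLQR20}. What we add
is the observation that \eqref{growth} by itself bounds the real part of the
generator. Applied to polynomials, this proves the boundedness for the whole
class at once, with no semigroup theory.

($\mathbf{II}$). Douglas asked whether $M_B\sim\bigoplus_1^mM_z$ on the Bergman
space when $B$ is a Blaschke product of order $m$. This was proved by Jiang and
Li \cite{JL}, and extended in \cite{JZ,GP22,HJ22}. We use the same kind of
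intertwining map as these papers, and we take from \cite{HJ22} the ideas of
changing the weight by differentiation and of pairing $\beta$ with $1/\beta$.
Our contribution to this part is only a shorter argument.

($\mathbf{III}$). The classification of the operators $M_f$, $f\in\Hol(\Dc)$, in
\cite{HJ22} follows \cite{JZ}. It relies on an adaptation of Thomson's commutant
theorem \cite{Th77} and on the $K$-theory of commutants. We work directly with
intertwining operators. Describing them by local inverses, and multiplying the
local inverses to obtain a Blaschke product, are ideas of Thomson; see also Cowen
\cite{C78,C82} for the theory on $H^2$. We give the argument in full.

The counterexamples of intermediate growth in \cite[Theorem~2.4]{HJ22} are not
reproved here. For the necessary condition on the weight we refer to
\cite{LLQR25}.

\section{Summary of main results}

From now on $\Hb$ has $M$-polynomial growth. The main theorem is
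\cite[Theorem~2.1]{HJ22}, with an explicit bound added.

\begin{theorem}\label{Mz}
For every $\varphi\in\Aut(\D)$, the operator $C_\varphi$ is an isomorphism of
$\Hb$, and
\begin{equation}\label{bound}
\|C_\varphi\|\le\left(\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\right)^{M+\frac12}.
\end{equation}
In particular $M_z\sim M_\varphi$, that is, $M_z$ is weakly homogeneous.
\end{theorem}

For integer $M$, the estimate in \cite{HJ23} has exponent $2M^2+3M+2$. The
exponent in \eqref{bound} cannot be lowered (Example~\ref{sharp}). The next four
statements are Theorems 2.2, 2.3, 2.5 and 2.6 of \cite{HJ22}.

\begin{theorem}\label{Comp}
If $\psi\in\Hol(\Dc)$ maps $\D$ into $\D$, then $C_\psi$ is bounded on $\Hb$.
\end{theorem}

\begin{theorem}\label{MB}
If $B$ is a Blaschke product of order $m$, then $M_B\sim\bigoplus_1^mM_z$. More
generally, $M_{h\circ B}\sim\bigoplus_1^mM_h$ for every $h\in\Hol(\Dc)$.
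\end{theorem}

\begin{theorem}\label{Jordan}
For each nonconstant $f\in\Hol(\Dc)$ there are $m\ge1$ and $h\in\Hol(\Dc)$ with
$\{M_h\}'=H^\infty_\beta$ and $M_f\sim\bigoplus_1^mM_h$. The integer $m$ is
unique, and $h$ is unique up to replacement by $h\circ\varphi$ with
$\varphi\in\Aut(\D)$.
\end{theorem}

Constant $f$ must be excluded, since it would force $M_h$ to be a scalar.

\begin{theorem}\label{Similar}
For $f_1,f_2\in\Hol(\Dc)$, we have $M_{f_1}\sim M_{f_2}$ if and only if
$f_1=h\circ B_1$ and $f_2=h\circ B_2$ for some $h\in\Hol(\Dc)$ and Blaschke
products $B_1,B_2$ of equal order.
\end{theorem}

Section 3 records elementary facts about the weights. Theorems
\ref{Mz}--\ref{MB} are proved in Section 4, and the other two in Section 5.

\section{Weights and multipliers}

Condition \eqref{growth} is unchanged when $\beta$ is replaced by $1/\beta$.
Since $(1+x)^{-1}\ge1-x$ for $x\ge0$, it gives
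\begin{equation}\label{near1}
|w_k-1|\le\frac M{k+1},\qquad |w_k^{-1}-1|\le\frac M{k+1}.
\end{equation}
Since $1+\frac M{k+1}\le e^{M/(k+1)}\le(\frac{k+1}k)^M$, it also gives
\begin{equation}\label{ratio}
\frac{\beta_{k+n}}{\beta_k}\le\Big(\frac{k+n+1}{k+1}\Big)^M\le(n+1)^M
\qquad(k,n\ge0).
\end{equation}
Thus $\beta_n\le\|M_{z^n}\|\le(n+1)^M$. Summing Taylor series, we see that every
function in $\Hol(\Dc)$ is a multiplier of $\Hb$.

\section{Analytic automorphisms and finite Blaschke products}

\subsection{Boundedness and similarity}

\begin{proof}[\bf Proof of Theorem \ref{Mz}]
Rotations act isometrically, so it is enough to prove \eqref{bound} for
\[
\tau_t(z)=\frac{z+\tanh t}{1+z\tanh t},\qquad t\ge0.
\]
These maps satisfy $\partial_t\tau_t=(1-z^2)\,\partial_z\tau_t$. Fix a polynomial
$f$, and write
\[
f\circ\tau_t=\sum_{k\ge0}a_k(t)z^k,\qquad
E(t)=\|f\circ\tau_t\|_\beta^2=\sum_{k\ge0}\beta_k^2|a_k(t)|^2.
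\]
By the chain rule $f\circ\tau_t$ satisfies the same equation as $\tau_t$. With
$a_{-1}=0$, this says
\[
a_k'=(k+1)a_{k+1}-(k-1)a_{k-1}.
\]
For $t$ in a bounded interval, $f\circ\tau_t$ is analytic and uniformly bounded
on a fixed disk of radius $R>1$. Hence $a_k$ and $a_k'$ are $O(kR^{-k})$
uniformly, and we may differentiate $E$ termwise and regroup:
\begin{align*}
E'&=2\operatorname{Re}\sum_{k\ge0}\beta_k^2
   \big((k+1)a_{k+1}-(k-1)a_{k-1}\big)\overline{a_k}\\
  &=2\operatorname{Re}\sum_{k\ge1}\Big(\frac k{w_k}-(k-1)w_k\Big)\,
   (\beta_ka_k)\,\overline{(\beta_{k-1}a_{k-1})}.
\end{align*}
By \eqref{near1},
\[
\Big|\frac k{w_k}-(k-1)w_k\Big|\le1+k|w_k^{-1}-1|+(k-1)|w_k-1|\le2M+1.
\]
The Cauchy--Schwarz inequality now gives $E'\le2(2M+1)E$, so that
\[
\|f\circ\tau_t\|_\beta\le e^{(2M+1)t}\|f\|_\beta.
\]
This extends to all $f\in\Hb$, because polynomials are dense and point
evaluations are continuous. As $e^{2t}=(1+\tau_t(0))/(1-\tau_t(0))$, we have
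proved \eqref{bound}. Finally, $C_{\varphi^{-1}}$ is the inverse of $C_\varphi$,
and $C_\varphi M_z=M_\varphi C_\varphi$.
\end{proof}

The next proof uses Littlewood's subordination theorem
\cite[Chapter~6]{Du}: if $\psi:\D\to\D$ is analytic and $\psi(0)=0$, then
$\|f\circ\psi\|_{H^2}\le\|f\|_{H^2}$. The passage to non-increasing weights is the
classical argument of Rogosinski and Goluzin, also found there.

\begin{proof}[\bf Proof of Theorem \ref{Comp}]
With $a=\psi(0)$ we have $C_\psi=C_{\varphi_a\circ\psi}C_{\varphi_a}$. By
Theorem~\ref{Mz} we may therefore assume $\psi(0)=0$. Then the Taylor
coefficients of $f\circ\psi$ up to order $n$ depend only on those of $f$ up to
order $n$. Littlewood's theorem, applied to the $n$th Taylor polynomial of $f$,
gives
\[
\sum_{k\le n}|\widehat{f\circ\psi}(k)|^2\le\sum_{k\le n}|\widehat f(k)|^2
\qquad(n\ge0).
\]
By summation by parts, $C_\psi$ is a contraction for every non-increasing weight.

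For $j=0,1,\dots$ let $\mathcal H_j$ be the space with weights
$\beta_k/(k+1)^j$. It has polynomial growth, so $\psi'$ is a multiplier of it.
For $j\ge M$ its weights are non-increasing by \eqref{ratio}, so $C_\psi$ is
bounded on it. Since $\beta_{k-1}\asymp\beta_k$, for every $j$ we have
\[
\|f\|_{\mathcal H_j}^2\asymp|f(0)|^2+\|f'\|_{\mathcal H_{j+1}}^2 .
\]
The formula $(f\circ\psi)'=\psi'\cdot(f'\circ\psi)$ thus carries the boundedness
of $C_\psi$ from $\mathcal H_{j+1}$ to $\mathcal H_j$. After finitely many steps
we reach $\mathcal H_0=\Hb$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{MB}]
By Theorem~\ref{Mz}, $M_{h\circ B}\sim M_{h\circ B\circ\varphi_a}$. Taking for $a$
a zero of $B$, we may assume $B(0)=0$. Let $e_1,\dots,e_m$ be an orthonormal basis
of $H^2\ominus BH^2$. These are rational functions in $\Hol(\Dc)$, and by the Wold
decomposition $\{e_jB^n:1\le j\le m,\ n\ge0\}$ is an orthonormal basis of $H^2$.
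Hence
\[
W(f_1,\dots,f_m)=\sum_{j=1}^me_j\cdot(f_j\circ B)
\]
is unitary from $(H^2)^m$ onto $H^2$. By Theorem~\ref{Comp}, $W$ is bounded from
$(\Hb)^m$ to $\Hb$, and also from $(H^2_{1/\beta})^m$ to $H^2_{1/\beta}$. Let $K$
be the latter norm.

Given an $m$-tuple $F$ of polynomials, define $G$ by
$\widehat G(k)=\beta_k^2\widehat F(k)$. Then $\|G\|_{1/\beta}=\|F\|_\beta$ and, in
the unweighted inner products,
\[
\|F\|_\beta^2=\langle F,G\rangle=\langle WF,WG\rangle
\le\|WF\|_\beta\|WG\|_{1/\beta}\le K\|WF\|_\beta\|F\|_\beta .
\]
So $W:(\Hb)^m\to\Hb$ is bounded below. Since $B(0)=0$, the monomial $z^k$ is
orthogonal in $H^2$ to $e_jB^n$ for $n>k$. It is therefore a finite linear
combination of the $e_jB^n$, and lies in the range of $W$. Thus $W$ is an
isomorphism, and clearly $W(\bigoplus_1^mM_h)=M_{h\circ B}W$.
\end{proof}

\subsection{Sharpness and the class of weights}

\begin{example}\label{sharp}
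Take $w_k=(k+1)/(k+M+1)$, so that $\beta_k\asymp(k+1)^{-M}$. Evaluation at $0$ has
norm $1$, and its composition with $C_\varphi$ is evaluation at $\varphi(0)$.
With $r=|\varphi(0)|$, this gives
\[
\|C_\varphi\|^2\ge\sum_{k\ge0}\beta_k^{-2}r^{2k}\asymp(1-r)^{-2M-1}.
\]
Hence the exponent in \eqref{bound} is optimal for every $M\ge0$.
\end{example}

\begin{remark}
The same proof covers the slowly oscillating weights of \cite{LLQR25}, for which
$\beta_l/\beta_k\le C$ whenever $k/2\le l\le2k$. Put $\gamma_0=1$ and
$\gamma_k=\beta_{2^j}^{1-\theta}\beta_{2^{j+1}}^{\theta}$ for $k=(1+\theta)2^j$,
$0\le\theta\le1$. Then $\gamma_k\asymp\beta_k$, and
$|\log(\gamma_{k+1}/\gamma_k)|\le2\log C/(k+1)$ for $k\ge1$. So $H^2_\gamma$ has
polynomial growth and equals $\Hb$ with an equivalent norm.
\end{remark}

\section{Jordan decomposition and similarity classification}

In the definition and lemmas below, $f,g,h\in\Hol(\Dc)$ are nonconstant. By
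Rouch\'e's theorem and compactness, the number of zeros of $f-\lambda$ in $\Dc$,
counted with multiplicity, has a bound $N(f)$ independent of $\lambda$. Call $h$
\emph{primitive} if it is not of the form $h_0\circ B$ with $h_0\in\Hol(\Dc)$ and
$B$ a Blaschke product of order at least $2$.

Let $P(z,\zeta)$ be a monic polynomial in $\zeta$, of positive degree, with
coefficients in $\Hol(\D)$. Write $P[z]$ for the set of roots of $P(z,\cdot)$, and
$\nu(P)$ for the largest cardinality of $P[z]$. We use two standard facts. The
roots depend continuously on $z$. Outside a closed discrete subset of $\D$ there
are exactly $\nu(P)$ distinct roots, and there they are locally analytic, with
constant multiplicities.

\begin{definition}
Such a polynomial $P$ is a \emph{$(g,f)$-correspondence} if $\zeta\in\D$ and
$f(\zeta)=g(z)$ whenever $z\in\D$ and $\zeta\in P[z]$.
\end{definition}

The product of two $(g,f)$-correspondences is another one. If $P$ is a
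$(g,f)$-correspondence and $R$ is an $(f,h)$-correspondence, put
$(R*P)(z,\zeta)=\prod_\eta R(\eta,\zeta)$, where $\eta$ runs over the roots of
$P(z,\cdot)$ with multiplicity. Its coefficients are continuous, and analytic off
a discrete set, hence analytic. So $R*P$ is a $(g,h)$-correspondence, and
$(R*P)[z]=\bigcup_{\eta\in P[z]}R[\eta]$.

\begin{lemma}\label{inter}
Let $X\ne0$ be a bounded operator on $\Hb$ with $XM_f=M_gX$. Then there is a
$(g,f)$-correspondence $P$. It can be chosen so that, if $f=g$ and $P[z]=\{z\}$
for all $z$, then $X$ is a multiplication operator.
\end{lemma}

\begin{proof}
For $z\in\D$ and a polynomial $p\in\mathbb C[\zeta]\subseteq\Hb$, put
$L_z(p)=(Xp)(z)$. The functions $u_k(z)=L_z(\zeta^k)$ are analytic. Consider the
ideal
\[
I_z=\{q\in\mathbb C[\zeta]:L_z(qp)=0\text{ for all }p\in\mathbb C[\zeta]\}.
\]
Let $q_z$ be the monic polynomial whose zeros are those of $f-g(z)$ in $\Dc$, with
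multiplicity. For any polynomial $p$ we have $q_zp=(f-g(z))v$ with
$v\in\Hol(\Dc)$. So $X(q_zp)=(g-g(z))Xv$ vanishes at $z$, and $q_z\in I_z$.

The monic generator of $I_z$ therefore divides $q_z$, and has degree
$d(z)\le N(f)$. Let $d=\max_zd(z)$. Since $X\ne0$, we have $d\ge1$. The bilinear
form $L_z(pq)$ is nondegenerate on $\mathbb C[\zeta]/I_z$, so the analytic function
$\Delta=\det(u_{i+j})_{0\le i,j<d}$ is nonzero exactly where $d(z)=d$. At these
points let $P(z,\cdot)$ be the generator. Its coefficients are analytic, by
Cramer's rule applied to the equations $L_z(\zeta^iP(z,\zeta))=0$, $0\le i<d$.
They are bounded, because the roots lie in $\Dc$, so they extend across the zeros
of $\Delta$. By continuity, for every $z\in\D$, each $\zeta\in P[z]$ lies in $\Dc$
and satisfies $f(\zeta)=g(z)$.

Suppose that $P(z_0,\zeta_0)=0$ with $|\zeta_0|=1$. The function
$P(\cdot,\zeta_0)$ is not identically zero, since $g$ is nonconstant. By Hurwitz's
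theorem, $P(\cdot,r\zeta_0)$ has a zero in $\D$ for $r>1$ close to $1$, which is
impossible. Hence $P$ is a correspondence.

Finally, let $f=g$ and $P[z]=\{z\}$. Where $\Delta(z)f'(z)\ne0$, the polynomial
$P(z,\cdot)$ divides $q_z$, which has a simple zero at $z$. So
$P(z,\zeta)=\zeta-z$ and $u_{k+1}(z)=zu_k(z)$. It follows that $Xp=u_0p$ for all
polynomials $p$, and so $X=M_{u_0}$.
\end{proof}

\begin{lemma}\label{prim}
If $h$ is primitive, every $(h,h)$-correspondence $R$ has $R[z]=\{z\}$ for all
$z\in\D$.
\end{lemma}

\begin{proof}
Choose an $(h,h)$-correspondence $Q$ for which $d=\nu(Q)\le N(h)$ is maximal. Let
$Z$ be the discrete set where $Q[z]$ has fewer than $d$ points. For any
$(h,h)$-correspondence $R$ we have $\nu(QR)\le d$, whence
\begin{equation}\label{max}
R[z]\subseteq Q[z]\qquad(z\notin Z).
\end{equation}
It is enough to prove $d=1$. Indeed, $Z$ is then empty, and \eqref{max} for the
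correspondence $\zeta-z$ shows that $Q[z]=\{z\}$.

Let $S$ be the countable set of $z\in\D$ such that $h(z)=h(z')$ for some $z'\in\D$
with $z'\in Z$ or $h'(z')=0$. If $z\notin S$, then $Q[z]$ does not meet $S$.
Applying \eqref{max} to $\zeta-z$ and to $Q*Q$, and counting points, we obtain
\begin{equation}\label{class}
z\in Q[z]=Q[\zeta]\qquad(z\notin S,\ \zeta\in Q[z]).
\end{equation}
Fix $a\in\D\setminus S$ and put
\[
b(z)=\prod_{\zeta\in Q[z]}\varphi_a(\zeta)\qquad(z\notin Z).
\]
This function is analytic with $|b|<1$, so it extends analytically to $\D$, and
$b(a)=0$.

For $0<r<1$, the union $K_r$ of the sets $Q[\zeta]$ with $|\varphi_a(\zeta)|\le r$
is a compact subset of $\D$. If $z\notin S$ and $|b(z)|<r^d$, then some
$\zeta\in Q[z]$ has $|\varphi_a(\zeta)|<r$, and \eqref{class} gives $z\in K_r$.
Since $\D\setminus S$ is dense, $\{|b|<r^d\}\subseteq K_r$. Thus $|b(z)|\to1$ as
$|z|\to1$, so $b$ is a Blaschke product, and its zeros lie in
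$\bigcap_rK_r=Q[a]$. Near $z_0\in Q[a]$, exactly one branch $\zeta(z)$ of the roots
of $Q$ has $\zeta(z_0)=a$, and $h'(a)\zeta'(z_0)=h'(z_0)\ne0$. So $z_0$ is a simple
zero of $b$, and $b$ has order $d$.

For $z\notin S$, \eqref{class} shows that $b$ is constant on the $d$ points of
$Q[z]$, which therefore form a whole fiber of $b$. The function $h$ is constant on
this fiber too. Hence $h=h_0\circ b$, where
\[
h_0(y)=\frac1d\sum_{b(z)=y}h(z),
\]
the sum being taken with multiplicity. For $y$ near $\Dc$, all solutions of
$b(z)=y$ lie near $\Dc$, so $h_0\in\Hol(\Dc)$ by the argument principle. Since $h$
is primitive, $d=1$.
\end{proof}

\begin{lemma}\label{unique}
If $g,h$ are primitive and $\bigoplus_1^mM_h\sim\bigoplus_1^nM_g$, then $m=n$ and
$g=h\circ\varphi$ for some $\varphi\in\Aut(\D)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{inter} to a nonzero matrix entry of the similarity, and to one of
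its inverse. This gives a $(g,h)$-correspondence $P$ and an
$(h,g)$-correspondence $R$. By Lemma~\ref{prim} for $R*P$ and $P*R$,
\[
\zeta\in P[z]\ \Longrightarrow\ R[\zeta]=\{z\},\qquad
z\in R[\zeta]\ \Longrightarrow\ P[z]=\{\zeta\}.
\]
Hence $P[z]=\{\varphi(z)\}$ for a bijection $\varphi$ of $\D$. It is analytic,
being the mean of the roots of $P$, and $g=h\circ\varphi$.

By Theorem~\ref{Mz}, $M_g\sim M_h$. Let $\kappa$ be the codimension of the closed
range of $M_h-h(0)$. Every function in this closure vanishes at $0$, so
$\kappa\ge1$. The range contains every polynomial divisible by $h-h(0)$ in
$\Hol(\Dc)$, so $\kappa\le N(h)$. The similarity gives $m\kappa=n\kappa$, whence
$m=n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Jordan}]
Among the factorizations $f=h\circ B$ with $h\in\Hol(\Dc)$, choose one in which the
order $m\le N(f)$ of the Blaschke product $B$ is maximal. Then $h$ is primitive.
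Theorem~\ref{MB} gives $M_f\sim\bigoplus_1^mM_h$, and Lemmas \ref{inter} and
\ref{prim} give $\{M_h\}'=H^\infty_\beta$.

Conversely, any $g\in\Hol(\Dc)$ with $\{M_g\}'=H^\infty_\beta$ is nonconstant and
primitive. Otherwise $M_g$ would be a scalar or, by Theorem~\ref{MB}, similar to a
direct sum of at least two copies of one operator, and its commutant would not be
commutative. Uniqueness now follows from Lemma~\ref{unique}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Similar}]
Sufficiency follows from Theorem~\ref{MB}. Suppose that $M_{f_1}\sim M_{f_2}$. If
one symbol is constant, then $f_1=f_2$, and we take $B_1=B_2=z$. Otherwise write
$f_i=h_i\circ A_i$ as in the preceding proof, with $h_i$ primitive and $A_i$ a
Blaschke product. By Theorem~\ref{MB} and Lemma~\ref{unique}, $A_1$ and $A_2$ have
the same order, and $h_2=h_1\circ\varphi$ with $\varphi\in\Aut(\D)$. Take $h=h_1$,
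$B_1=A_1$ and $B_2=\varphi\circ A_2$.
\end{proof}

\end{document}
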